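\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\EKR}{\mathbb{E}_{\mathrm{KR}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bxi}{\bar\xi}

\begin{document}

\title{Occupation Statistics in the Rosenzweig--Porter Model\\
by Comparison with Independent Exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fyodorov, Shcherbina and Shcherbina recently determined the inverse
participation sums, the amplitude-counting spectrum and both extreme-value
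processes of a bulk eigenvector in the non-ergodic phase $1<\gamma<2$ of the
GUE Rosenzweig--Porter model. They evaluate the determinant in the Kac--Rice
density by fermionic integration and a saddle-point analysis. We give a short
proof of all their limit theorems in which this determinant is never evaluated.
It is a positive combination of products of two linear forms in the occupation
weights, and linear forms are asymptotically independent of the observables in
question. This yields one comparison theorem, which replaces the weights by
independent exponential variables. The results are quenched, uniform in the
bulk energy, and valid in the whole phase. The density of the disorder need only
have a second moment and be continuous and positive near the energies considered.
\end{abstract}

\noindent\textbf{Keywords.} Rosenzweig--Porter model; eigenvectors; Kac--Rice
formula; extreme values; equivalence of ensembles.

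\medskip
\noindent\textbf{Mathematics Subject Classification (2020).} 60B20, 60G70, 82B44.

\tableofcontents

\section{Introduction}

An eigenvector of a large disordered matrix may spread over a positive fraction
of the coordinates, or it may sit on a bounded number of them. The
Rosenzweig--Porter (RP) model has a whole phase in which it does neither. In
this phase the matrix is
\[
 A_N=B_N+\tau_NG_N,\qquad \tau_N^2=N^{1-\gamma},\qquad 1<\gamma<2,
\]
with $B_N$ diagonal and $G_N$ drawn from the GUE, and a bulk eigenvector $u$
lives on about $N^{2-\gamma}$ sites. Its occupation weights $p_j=|u_j|^2$ can be
probed through the sums $I_q=\sum_jp_j^q$, through the number of weights of a
given polynomial size, and through the largest and smallest weights.

The limiting behaviour of all these quantities was established by Fyodorov,
Shcherbina and Shcherbina \cite{FSS}. In each case the answer is the one that
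independent exponential weights with a Lorentzian profile would give. The aim of
the present paper is to prove this agreement directly, once for all the
observables.

\subsection{Background and motivation}

The model goes back to \cite{RP}, and its intermediate phase was identified in
\cite{KKCA}. The Lorentzian profile and the local Porter--Thomas fluctuations
were derived in the physics literature \cite{FVB,TO,BS}. On the rigorous side,
von Soosten and Warzel \cite{vSW} found the size of the support, Benigni
\cite{Benigni} proved Gaussian fluctuations of eigenvector components, and
Cipolloni, Erd\H{o}s and Henheik \cite{CEH} studied a more general family of
models.

The closest work is \cite{FSS}, to which Theorems \ref{t:IPR}--\ref{t:min} below
and their corollaries are due. Following the Kac--Rice approach of \cite{Fyo},
it starts from the exact density of one eigenvector, which contains the
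expectation of a squared determinant. Grassmann integration and a
Hubbard--Stratonovich transformation turn the law into a complex integral in
four variables. The saddle points of that integral are then analysed, and the
prefactors are estimated for each observable in turn. We know of no other proof
of these theorems.

Gumbel laws for eigenvectors of Wigner matrices were proved by Bao, Bucht and
Schnelli at the edge \cite{BBS}, and by Osman in the bulk and at the edge
\cite{Osman}. Osman meets the same determinant, for Wigner matrices with a
Gaussian component of variance $N^{-1/3+\epsilon}$. He uses supersymmetry to
show that it depends on the eigenvector through a polynomial in quadratic forms,
and then proves that these forms concentrate. Our argument uses the polynomial
structure too, but needs neither the coefficients nor any concentration.

\subsection{Main results and method}

We prove the four limit theorems of \cite{FSS} and their three corollaries, with
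the same uniformity. They all follow from Theorem \ref{t:comp}: a product of
one-site observables, each close to $1$ in mean, has asymptotically the same
expectation as for independent exponential weights. There are three steps.

\begin{enumerate}
\item The determinant equals $u^*\adj(A_N-E)u$, where $\adj$ is the adjugate.
After averaging over the phases of $u$, its square is a positive combination of
squares of linear forms in $p$ and of monomials $p_jp_k$. An estimate that is
uniform over these terms passes to the combination, whatever its coefficients
are.

\item For a single term, the law of $p$ is that of independent exponentials
conditioned on their sum and reweighted by a function of three linear
statistics.

\item Every linear statistic is asymptotically independent of the product
observable, also after the conditioning. The reweighting is uniformly
integrable, so it has no effect on the limit.
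\end{enumerate}

The first step removes the fermionic integral, the contour deformations and the
saddle points. What remains of the analysis is one Fourier inversion on the real
line and one exponential moment bound.

Several ingredients are borrowed. The eigenpair density, in determinant form,
and its factorization into exponentials appear in \cite{FSS}, and the second
derivative in our Lemma \ref{l:mom} also occurs in their Lemma 4.1. Exponentials
conditioned on their sum are familiar from the complex Bingham distribution
\cite{Kent}. Removing such a conditioning by Fourier inversion is classical
\cite{Bartlett,Holst}. The third step is a version of the asymptotic
independence of sums and maxima, due to Chow and Teugels \cite{CT}.

Section \ref{s:model} contains the definitions and statements. Section
\ref{s:density} carries out the first two steps, and Section \ref{s:analysis}
carries out the third and deduces the limit theorems. Two elementary lemmas on
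the diagonal disorder are proved in the Appendix. No result of \cite{FSS} is
used.

\section{Model}\label{s:model}

Fix $1<\gamma<2$. Let $A_N=B_N+\tau_NG_N$, where $G_N$ is Hermitian with density
proportional to $e^{-N\Tr G^2/2}$, and
\[
 B_N=\operatorname{diag}(b_1,\dots,b_N),\qquad
 \tau_N^2=N^{1-\gamma},\qquad c_N=N\tau_N^{-2}=N^\gamma .
\]
The $b_j$ are independent of each other and of $G_N$, and have a common density
$\rho$ with finite second moment. Let $I$ be a compact interval and write
$I^{s}=I+[-s,s]$. We assume that $\rho$ is continuous and positive on
$I^{2\delta}$ for some $\delta>0$. The hypotheses of \cite{FSS} imply these. Put
$\mu_2(E)=\int(b-E)^2\rho(b)\,db$.

As in \cite{FSS}, the regularity event for $B_N$ has a local part and a
second-moment part; we describe it by counting. Divide $I^{2\delta}$ into equal
intervals, called cells, of length $l_N\asymp\tau_N^2/\log N$. Let $\Omega_N$ be
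the event that
\begin{gather}
 \Big|\frac{\#\{j:b_j\in S\}}{N\int_S\rho}-1\Big|\le\frac1{\log N}
 \quad\text{for every cell }S,\label{R1}\\
 d_{\rm BL}\Big(\frac1N\sum_j(1+b_j^2)\delta_{b_j},\ (1+b^2)\rho(b)\,db\Big)
 \le\epsilon_N.\label{R2}
\end{gather}
Here $d_{\rm BL}$ is the bounded-Lipschitz distance, which metrizes weak
convergence of finite measures. There are $O(N)$ cells, each with expected count
of order $N^{2-\gamma}/\log N$. By Chernoff's bound, \eqref{R1} therefore fails
with probability smaller than any power of $N$. By the law of large numbers we
can fix $\epsilon_N\to0$ so that \eqref{R2} holds with probability tending to
$1$. Hence $\mathbb P(\Omega_N)\to1$.

For $E\in I$, define $t_N\in\R$ and $\eta_N>0$, together with
\[
 \beta_j=b_j-E+t_N,\qquad m_j=\frac1{c_N(\beta_j^2+\eta_N^2)},\qquad
 K_N=c_N\eta_N^2,
\]
by the self-consistent equations
\begin{equation}\label{sc}
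 \sum_jm_j=1,\qquad \sum_j\beta_jm_j=-t_N .
\end{equation}
Lemma \ref{l:sol} shows that on $\Omega_N$, for large $N$, these have exactly
one solution, and that
\begin{equation}\label{scales}
 |t_N|\le\tau_N,\qquad \eta_N\sim\pi\rho(E)\tau_N^2,\qquad
 K_N\sim\pi N\eta_N\rho(E)\sim\pi^2\rho(E)^2N^{2-\gamma}.
\end{equation}

\subsection{Main results}

Fix $B_N$, and let $(\lambda_k,u^{(k)})$ be the normalized eigenpairs of $A_N$.
Let $d\omega$ be the unitarily invariant probability measure on the lines $[u]$
in $\mathbb C^N$. The one-eigenpair intensity is the continuous function
$\rho^{(1)}$ such that
\[
 \mathbb E_G\sum_kF(\lambda_k,[u^{(k)}])
 =\int F(E,[u])\,\rho^{(1)}(E,[u])\,dE\,d\omega([u]).
\]
The quenched Kac--Rice law at energy $E$ is the probability measure proportional
to $\rho^{(1)}(E,[u])\,d\omega([u])$. We denote its expectation by $\EKR$ and
put $p_j=|u_j|^2$.

All limits below refer to this law and are \emph{uniform in $B_N\in\Omega_N$ and
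$E\in I$}. For point processes this means uniform convergence of each Laplace
functional. Since $\mathbb P(\Omega_N)\to1$, the limit theorems hold as well for
the annealed law, obtained by averaging over $B_N$.

\begin{theorem}[Inverse participation sums]\label{t:IPR}
For each $q>0$,
\[
 \frac{I_q}{\Gamma(q+1)\sum_jm_j^q}\longrightarrow1\quad\text{in probability},
\]
and
\[
 \sum_jm_j^q\sim
 \begin{cases}
 \dfrac{\Gamma(q-1/2)}{\sqrt\pi\,\Gamma(q)}\,K_N^{1-q},&q>1/2,\\[3mm]
 \dfrac2\pi K_N^{1/2}\log(1/\eta_N),&q=1/2,\\[3mm]
 N^{1-\gamma q}\displaystyle\int|b-E|^{-2q}\rho(b)\,db,&q<1/2.
 \end{cases}
\]
\end{theorem}

Write $\mathcal N_N(\alpha,\varepsilon)$ for the number of $j$ with
$p_j\in[N^{-\alpha-\varepsilon},N^{-\alpha+\varepsilon}]$.

\begin{theorem}[Amplitude-counting spectrum]\label{t:ampl}
If $2-\gamma<\alpha<\gamma+1$, then, with the inner limit in probability,
\[
 \lim_{\varepsilon\downarrow0}\lim_{N\to\infty}
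 \frac{\log\mathcal N_N(\alpha,\varepsilon)}{\log N}=f(\alpha):=
 \begin{cases}1-(\gamma-\alpha)/2,&\alpha\le\gamma,\\
 1+\gamma-\alpha,&\alpha>\gamma.\end{cases}
\]
\end{theorem}

Define $\alpha_N$ by $K_Ne^{-\alpha_N}=\sqrt{\pi\alpha_N}$, so that
\[
 \alpha_N=\log K_N-\tfrac12\log\log K_N-\tfrac12\log\pi+o(1),
\]
and put $v_j=\sqrt{\alpha_N}\,\beta_j/\eta_N$.

\begin{theorem}[Largest weights]\label{t:max}
The process $\sum_j\delta_{(v_j,\,K_Np_j-\alpha_N)}$ converges in law, in the
vague topology on $\R^2$, to the Poisson process with intensity
$\pi^{-1/2}e^{-v^2}e^{-s}\,dv\,ds$.
\end{theorem}

\begin{corollary}\label{c:max}
For each $s\in\R$, the probability that $K_N\max_jp_j-\alpha_N\le s$ tends to
$\exp(-e^{-s})$.
\end{corollary}

\begin{corollary}[No freezing]\label{c:freeze}
For each $q>0$, $\max_jp_j^q/I_q\to0$ in probability.
\end{corollary}

Finally, put $\mathcal A_N=N^{1+\gamma}\mu_2(E)$ and
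$\nu_E(db)=\mu_2(E)^{-1}(b-E)^2\rho(b)\,db$.

\begin{theorem}[Smallest weights]\label{t:min}
The process $\sum_j\delta_{(\mathcal A_Np_j,\,b_j)}$ converges in law, in the
vague topology on $(0,\infty)\times\R$, to the Poisson process with intensity
$ds\,\nu_E(db)$.
\end{theorem}

\begin{corollary}\label{c:min}
The variable $\mathcal A_N\min_jp_j$ converges in law to an exponential variable
of mean one.
\end{corollary}

These statements are special cases of the following one. Let
$\xi_1,\dots,\xi_N$ be independent exponential variables of mean one, and write
$\Prob$ and $\E$ for their law and expectation.

\begin{theorem}[Comparison with independent exponentials]\label{t:comp}
Take any sequences $B_N\in\Omega_N$ and $E=E_N\in I$. Let
$\phi_j:[0,\infty)\to[0,1]$, $1\le j\le N$, be measurable functions, which may
depend on $N$, and put $\kappa_j=1-\E\phi_j(\xi_j)$. If
\begin{equation}\label{null}
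 \sum_j\kappa_j=O(1),\qquad\max_j\kappa_j\to0,
\end{equation}
then
\[
 \EKR\prod_j\phi_j(p_j/m_j)=\exp\Big(-\sum_j\kappa_j\Big)+o(1).
\]
\end{theorem}

To prove uniform convergence it is enough to treat arbitrary sequences
$B_N\in\Omega_N$ and $E_N\in I$. We fix such sequences from now on. As all the
limits are continuous in $E$, we may also suppose that $E_N\to E_*$. We usually
drop the subscript $N$, and take $N$ large.

\section{Exact one-frame Kac--Rice density}\label{s:density}

\subsection{Kac--Rice formula}

\begin{proposition}\label{p:KR}
Up to a constant factor,
\[
 \rho^{(1)}(E,[u])=e^{-cQ(p)}\,\mathbb E_G\big(u^*\adj(A-E)u\big)^2,
\]
where
\[
 Q(p)=\sum_j(b_j-E)^2p_j-\frac12\Big(\sum_j(b_j-E)p_j\Big)^2 .
\]
\end{proposition}

\begin{proof}
We use Weyl's integration formula \cite[Section 4.1]{AGZ}. It states that
Lebesgue measure on Hermitian matrices is the image of
$\mathrm{const}\cdot\prod_{j<k}(\lambda_j-\lambda_k)^2\,d\lambda\,dU$ under
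$(\lambda,U)\mapsto U\operatorname{diag}(\lambda)U^*$, where $dU$ is Haar
measure on the unitary group.

Single out one eigenpair $(E,u)$, and recombine the others by the same formula
in dimension $N-1$. This writes $A=Euu^*+VHV^*$, where
$V:\mathbb C^{N-1}\to u^\perp$ is an isometry and $H$ is Hermitian, with volume
element
\[
 \mathrm{const}\cdot\det(H-E)^2\,dE\,d\omega([u])\,dH .
\]
The density of $A$ is proportional to $e^{-c\Tr(A-B)^2/2}$, and
\begin{align*}
 \Tr(A-B)^2&=(E-u^*Bu)^2+2\|V^*Bu\|^2+\Tr(H-V^*BV)^2\\
 &=2Q(p)+\Tr(H-V^*BV)^2,
\end{align*}
because $\|V^*Bu\|^2=\|(B-E)u\|^2-(u^*(B-E)u)^2$. The Gaussian weight left for
$H$ is the law of $V^*(B+\tau G)V$, with $u$ fixed. It remains to note that
\[
 \det(V^*MV)=u^*\adj(M)u
\]
for every matrix $M$. For $u=e_1$ this is the definition of a cofactor, and the
adjugate commutes with unitary conjugation.
\end{proof}

\subsection{The determinant factor}

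Under $d\omega$ we may write $u_j=\sqrt{p_j}\,e^{\ii\theta_j}$, where $p$ is
uniform on the simplex $\{p_j\ge0,\ \sum_jp_j=1\}$ and the phases are uniform
and independent of each other and of $p$. Let $R=\adj(A-E)$, which is Hermitian
and does not depend on $u$. The functions $1$ and $e^{\ii(\theta_k-\theta_j)}$,
$j\ne k$, are orthonormal. So the average of $\mathbb E_G(u^*Ru)^2$ over the
phases is
\begin{equation}\label{D}
 D(p)=\mathbb E_G\Big[\Big(\sum_jR_{jj}p_j\Big)^2
 +\sum_{j\ne k}|R_{jk}|^2p_jp_k\Big].
\end{equation}
Thus the Kac--Rice law of $p$ has density proportional to $e^{-cQ(p)}D(p)$ on
the simplex. We shall use nothing about $D$ except the form of \eqref{D}.

\subsection{Final representation}

Substitute $p_j=m_j\xi_j$, and put
\[
 \bxi_j=\xi_j-1,\quad x_j=\sqrt K\,m_j,\quad y_j=\sqrt c\,\beta_jm_j,\qquad
 X=x\cdot\bxi,\quad Y=y\cdot\bxi .
\]
By \eqref{sc}, the simplex becomes $\{\xi_j\ge0,\ X=0\}$, and
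$Y=\sqrt c\,(\sum_j\beta_jp_j+t)$. Inserting $b_j-E=\beta_j-t$ in $Q$, we find
on the simplex
\[
 cQ(p)=c\sum_j\beta_j^2p_j+ct^2-\frac c2\Big(\sum_j\beta_jp_j+t\Big)^2
 =\sum_j\xi_j-\frac{Y^2}2+ct^2-K .
\]
Let $\E_0$ be the expectation for independent exponentials conditioned on
$X=0$, that is, for the density proportional to $e^{-\sum_j\xi_j}$ on the
simplex. With $\Phi=\prod_j\phi_j(\xi_j)$, we have shown that
\begin{equation}\label{rep}
 \EKR\prod_j\phi_j(p_j/m_j)
 =\frac{\E_0[D\,e^{Y^2/2}\,\Phi]}{\E_0[D\,e^{Y^2/2}]} .
\end{equation}

We record the size of the coefficients; $|x|$ denotes the Euclidean norm. Note
that $Km_j=(1+\beta_j^2/\eta^2)^{-1}$ and $y_j^2\le m_j$. Let
$J=\{j:|\beta_j|\le\eta\}$ be the set of resonant sites. Lemma \ref{l:sums}(i)
and \eqref{scales} give $|J|\sim2K/\pi$ and
$|x|^2\to\pi^{-1}\int(1+u^2)^{-2}du$. Hence
\begin{equation}\label{coef}
 |x|^2\to\frac12,\quad |y|\le1,\quad \max_jx_j\le\frac1{\sqrt K},\quad
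 \min_{j\in J}x_j\ge\frac1{2\sqrt K},\quad |J|\ge\frac{3K}5 .
\end{equation}

\section{Asymptotic analysis}\label{s:analysis}

\subsection{Linear statistics}

Let $g$ be the density of $X$ under $\Prob$. The first lemma says that $\Phi$,
$X$ and any linear statistic orthogonal to $X$ are asymptotically independent.

\begin{lemma}\label{l:ind}
We have $g(0)\to\pi^{-1/2}$. If \eqref{null} holds, and $w\in\R^N$ satisfies
$w\cdot x=0$ and $|w|=O(1)$, then
\[
 \E_0\big[\Phi\,e^{\ii w\cdot\bxi}\big]
 =\E\Phi\cdot\E e^{\ii w\cdot\bxi}+o(1).
\]
\end{lemma}

\begin{proof}
Put $\chi_\Phi(z)=\E[\Phi e^{\ii z\cdot\bxi}]$ and
$\chi(z)=\E e^{\ii z\cdot\bxi}=\prod_je^{-\ii z_j}(1-\ii z_j)^{-1}$. By Fourier
inversion,
\begin{equation}\label{inv}
 g(0)\,\E_0\big[\Phi e^{\ii w\cdot\bxi}\big]
 =\frac1{2\pi}\int_\R\chi_\Phi(w+\theta x)\,d\theta .
\end{equation}
The inversion is valid at the point $0$: the function being inverted is a
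convolution of bounded integrable functions, hence continuous, and its transform
is integrable by the estimates below.

\emph{Limit of the integrand.} By H\"older's inequality,
\[
 \big|\E\big[(\phi_j(\xi_j)-\E\phi_j)(e^{\ii z_j\bxi_j}-1)\big]\big|
 \le|z_j|\,\|\bxi_j\|_4\,\|\phi_j-\E\phi_j\|_{4/3}\le C|z_j|\kappa_j^{3/4}.
\]
The left side is the difference, in modulus, between the $j$th factors of
$\chi_\Phi(z)$ and $\E\Phi\cdot\chi(z)$. All factors have modulus at most $1$,
so for bounded $|z|$,
\[
 |\chi_\Phi(z)-\E\Phi\cdot\chi(z)|\le C\sum_j|z_j|\kappa_j^{3/4}
 \le C|z|\Big(\sum_j\kappa_j^{3/2}\Big)^{1/2}\to0 .
\]
Next, for fixed $\theta$,
\[
 \frac{\chi(w+\theta x)}{\chi(w)\chi(\theta x)}
 =\prod_j\Big(1-\frac{\theta x_jw_j}{1-\ii(w_j+\theta x_j)}\Big)\to1 .
\]
Indeed, the $j$th factor has logarithm
$-\theta x_jw_j+O(x_jw_j^2+x_j^2|w_j|)$. The main terms sum to zero, and the
errors sum to $O(K^{-1/2})$. Also $\chi(\theta x)\to e^{-\theta^2/4}$ by
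\eqref{coef}. Altogether,
\begin{equation}\label{pointwise}
 \chi_\Phi(w+\theta x)=\E\Phi\cdot\chi(w)\,e^{-\theta^2/4}+o(1).
\end{equation}

\emph{Domination.} By Chebyshev's inequality, there are a constant $C_0$ and a
set $J'\subset J$ of at least $K/2$ indices on which $|w_j|\le C_0/\sqrt K$. For
$j\in J'$ and $|\theta|\ge4C_0$ we have
$|w_j+\theta x_j|\ge|\theta|/(4\sqrt K)$. The $j$th factor of
$\chi_\Phi(w+\theta x)$ then has modulus at most
\[
 \big(1+\theta^2/(16K)\big)^{-1/2}+\kappa_j .
\]
For $4C_0\le|\theta|\le\sqrt K$ the first term exceeds $1/2$, so Bernoulli's
inequality gives
\[
 |\chi_\Phi(w+\theta x)|
 \le e^{2\sum_j\kappa_j}\Big(1+\frac{\theta^2}{16K}\Big)^{-K/4}
 \le\frac{C}{1+\theta^2/64}.
\]
For $|\theta|>\sqrt K$, each factor with $j\in J'$ is at most $0.98$. By
Plancherel's theorem, its squared modulus has integral at most
$\pi/x_j\le2\pi\sqrt K$. Applying Cauchy--Schwarz to two of the factors, we see
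that this range contributes $O(\sqrt K\,0.98^{K/2})=o(1)$.

By dominated convergence and \eqref{pointwise}, the right side of \eqref{inv}
equals $\pi^{-1/2}\,\E\Phi\cdot\chi(w)+o(1)$. The case $\Phi=1$, $w=0$ gives the
limit of $g(0)$, and the lemma follows.
\end{proof}

The second lemma provides uniform integrability.

\begin{lemma}\label{l:mom}
There is a constant $C$ such that $\E_0e^{w\cdot\bxi}\le C$ whenever
$|w|\le1/2$, and $\E_0e^{3Y^2/4}\le C$.
\end{lemma}

\begin{proof}
Let $w\in\R^N$ have all $w_j<1$, and put $M=\max_j(1-w_j)$. Reweighting $\Prob$
by $e^{w\cdot\bxi}$ makes the $\xi_j$ independent exponentials of rates $1-w_j$.
Let $g_w$ be the resulting density of $X$. Fourier inversion, keeping only the
factors with $j\in J$, gives
\[
 g_w(0)\le\frac1{2\pi}\int\Big(1+\frac{\theta^2}{4KM^2}\Big)^{-K/4}d\theta
 \le\frac1{2\pi}\int\frac{d\theta}{1+\theta^2/(16M^2)}=2M .
\]
Therefore
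\begin{equation}\label{tilt}
 \E_0e^{w\cdot\bxi}=\frac{g_w(0)}{g(0)}\,\E e^{w\cdot\bxi}
 \le CM\prod_j\frac{e^{-w_j}}{1-w_j}.
\end{equation}
If $|w|\le1/2$, the product is at most $e^{|w|^2}$. This proves the first bound.

For the second, let $h\in\R$ and choose $w_j=cm_j(2h\beta_j-h^2)$. On $\{X=0\}$
we have $w\cdot\bxi=2h\sqrt c\,Y$. Moreover
\[
 1-w_j=\frac{(\beta_j-h)^2+\eta^2}{\beta_j^2+\eta^2},
\]
and both this ratio and its inverse are at most $2+2h^2/\eta^2$. By \eqref{sc},
the logarithm of the product in \eqref{tilt} is
\[
 \Lambda(h)=ch^2+2cth-\sum_j\log\frac{(\beta_j-h)^2+\eta^2}{\beta_j^2+\eta^2},
 \qquad \Lambda(0)=\Lambda'(0)=0 .
\]
We claim that $\Lambda(h)\le(1+o(1))ch^2$ uniformly in $h\in\R$. For
$|h|\le\delta/2$, Lemma \ref{l:sums}(i) gives
\[
 \Lambda''(h)=2c+\frac2{\eta^2}\sum_jF\Big(\frac{\beta_j-h}\eta\Big)=2c+o(c),
 \qquad F(u)=\frac{u^2-1}{(u^2+1)^2},
\]
since $\int F=0$ and $N/\eta\asymp c$. For $|h|>\delta/2$,
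\[
 \Lambda(h)\le ch^2+2c\tau|h|+c\tau^2\log(2+2h^2/\eta^2)=(1+o(1))ch^2,
\]
since $\tau^2\log N\to0$. This proves the claim.

With $s=2h\sqrt c$, we have $h^2/\eta^2=s^2/(4K)$, and \eqref{tilt} becomes
\[
 \E_0e^{sY}\le C(1+s^2)\,e^{(1/4+o(1))s^2},\qquad s\in\R .
\]
Put $s=\sqrt{3/2}\,Z$ and average over a standard normal $Z$. The left side
becomes $\E_0e^{3Y^2/4}$, and the right side is bounded because $3/8<1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:comp}}

By \eqref{D}, $D$ is a positive combination, in the form of an integral, of
products $LL'$ of two kinds:
\[
 L=L'\ \text{is a real linear form in }\xi,\qquad\text{or}\qquad
 L=\xi_j,\ L'=\xi_k,\ j\ne k .
\]
We show that, uniformly over such products,
\begin{equation}\label{key}
 \big|\E_0\big[LL'e^{Y^2/2}(\Phi-\E\Phi)\big]\big|
 \le o(1)\,\E_0\big[LL'e^{Y^2/2}\big].
\end{equation}
Integrating \eqref{key} gives the same bound with $D$ in place of $LL'$. The
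right side of \eqref{rep} is then $\E\Phi+o(1)$. This proves the theorem, since
$\E\Phi=\prod_j(1-\kappa_j)=e^{-\sum_j\kappa_j}+o(1)$.

To prove \eqref{key}, take an arbitrary sequence of products. Subtracting
multiples of $X$ changes nothing under $\E_0$, so we may replace $L,L',Y$ by
\[
 L=L_0+w\cdot\bxi,\qquad L'=L_0'+w'\cdot\bxi,\qquad Y=w''\cdot\bxi,
\]
where $L_0,L_0'$ are constants, $w,w',w''$ are orthogonal to $x$, and
$|w''|\le1$. For the first kind we rescale so that $L_0^2+|w|^2=1$; if this
quantity vanishes, \eqref{key} is trivial. For the second kind, $L_0=L_0'=1$,
and $w,w'$ are the projections of $e_j,e_k$ onto $x^\perp$, so that
$w\cdot w'=-x_jx_k/|x|^2\to0$. In both cases the constants and the norms of the
three vectors are at most $1$, and
\[
 \E[LL']=L_0L_0'+w\cdot w'\to1 .
\]

Pass to a subsequence along which $\E\Phi$ tends to some $\varphi$ and the law
of $(L,L',Y)$ under $\Prob$ converges weakly to some law $\Pi$ on $\R^3$. The
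fourth moments under $\Prob$ are bounded, so $\int z_1z_2\,d\Pi(z)=1$.

Apply Lemma \ref{l:ind} to linear combinations of $w,w',w''$, first with
$\Phi=1$ and then with the given $\Phi$. By L\'evy's continuity theorem, the law
of $(L,L',Y)$ under $\E_0$ converges to $\Pi$, and the same law weighted by
$\Phi$ converges to $\varphi\,\Pi$. By Lemma \ref{l:mom}, $L$ and $L'$ have
bounded moments of every order under $\E_0$, and by H\"older's inequality
$\E_0|LL'e^{Y^2/2}|^{5/4}$ is bounded. We may thus pass to the limit in the
expectations:
\begin{gather*}
 \E_0\big[LL'e^{Y^2/2}(\Phi-\E\Phi)\big]\to0,\\
 \E_0\big[LL'e^{Y^2/2}\big]\ge\E_0[LL']\to\int z_1z_2\,d\Pi=1 .
\end{gather*}
The inequality holds because $LL'\ge0$ on the simplex. As the sequence of
products was arbitrary, \eqref{key} follows. \qed

\subsection{Proofs of Theorems \ref{t:IPR}--\ref{t:min}}

From here on, all computations concern independent variables. We first put
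Theorem \ref{t:comp} in the two forms in which it is used.

\begin{lemma}\label{l:use}
The following hold under the Kac--Rice law, for measurable functions that may
depend on $N$.
\begin{enumerate}
\item[(i)] Suppose that $\psi_j\ge0$, $\sum_j\E\psi_j(\xi_j)=1$ and
$\sum_j\E\psi_j(\xi_j)^2\to0$. Then $\sum_j\psi_j(p_j/m_j)\to1$ and
$\max_j\psi_j(p_j/m_j)\to0$ in probability.
\item[(ii)] Let $Z_j$ map $[0,\infty)$ to $\R^2$, and let $O\subset\R^2$ be
open. Suppose that $\sum_j\Prob\{Z_j(\xi_j)\in\cdot\,\}$ converges vaguely on
$O$ to a Radon measure $\mu$, and that $\max_j\Prob\{Z_j(\xi_j)\in S\}\to0$ for
each compact $S\subset O$. Then $\sum_j\delta_{Z_j(p_j/m_j)}$ converges in law
on $O$ to the Poisson process with intensity $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $s>0$ take $\phi_j=e^{-s\psi_j}$. Then
$0\le s\E\psi_j-\kappa_j\le s^2\E\psi_j^2/2$ and
$\kappa_j\le s(\E\psi_j^2)^{1/2}$. So \eqref{null} holds, and the Laplace
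transform of the sum tends to $e^{-s}$. For the maximum take
$\phi_j=\mathbf 1\{\psi_j\le\varepsilon\}$, for which $\sum_j\kappa_j\to0$ by
Chebyshev's inequality.

(ii) For continuous $F\ge0$ with compact support in $O$, take
$\phi_j=e^{-F\circ Z_j}$. The Laplace functional at $F$ then tends to
$\exp\{-\int(1-e^{-F})\,d\mu\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:IPR} and Corollary \ref{c:freeze}]
Take $\psi_j(\xi)=(m_j\xi)^q/(\Gamma(q+1)\sum_km_k^q)$. We have $m_j\le1/K$ for
all $j$, and $m_j\ge1/(2K)$ on $J$. Hence
\[
 \sum_j\E\psi_j^2\le C_q\frac{\max_jm_j^q}{\sum_jm_j^q}\le\frac{2^qC_q}{|J|}\to0 .
\]
Lemma \ref{l:use}(i) gives the limit of $I_q$ and the corollary.

It remains to evaluate $\sum_jm_j^q$. For $q>1/2$, Lemma \ref{l:sums}(i) and
\eqref{scales} give
\[
 \sum_jm_j^q=K^{-q}\sum_j\Big(1+\frac{\beta_j^2}{\eta^2}\Big)^{-q}
 \sim\frac{K^{1-q}}\pi\int\frac{du}{(1+u^2)^q}
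 =\frac{\Gamma(q-1/2)}{\sqrt\pi\,\Gamma(q)}K^{1-q}.
\]
For $q\le1/2$, Lemma \ref{l:sums}(ii) gives
\[
 \sum_jm_j^q\sim N^{1-\gamma q}\int\frac{\rho(b)\,db}{((b-E+t)^2+\eta^2)^q}.
\]
If $q<1/2$, the integral tends to $\int|b-E_*|^{-2q}\rho(b)\,db$, because $\rho$
is bounded near $E_*$. If $q=1/2$, it is asymptotic to $2\rho(E)\log(1/\eta)$,
and $N^{1-\gamma/2}\rho(E)\sim\sqrt K/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ampl}]
Put
\[
 n(\alpha)=\sum_j\Prob\{m_j\xi_j\ge N^{-\alpha}\}
 =\sum_j\exp\{-N^{\gamma-\alpha}(\beta_j^2+\eta^2)\}.
\]
If $2-\gamma<\alpha<\gamma$, then $r=N^{(\alpha-\gamma)/2}$ satisfies
$\eta\ll r\ll1$, and Lemma \ref{l:sums}(i) gives
$n(\alpha)\asymp Nr=N^{f(\alpha)}$. If $\alpha>\gamma$, then
$N-n(\alpha)\asymp N^{1+\gamma-\alpha}=N^{f(\alpha)}$. Here the upper bound
follows from $1-e^{-z}\le z$ and $\sum_j\beta_j^2=O(N)$. The lower bound comes
from the positive fraction of sites with $\delta/2\le|\beta_j|\le\delta$.

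Under $\Prob$, the expected count in the window is
$\bar n=n(\alpha+\varepsilon)-n(\alpha-\varepsilon)$. For small $\varepsilon$ it
is therefore of order $N^{f(\alpha+\varepsilon)}$, $N$, or
$N^{f(\alpha-\varepsilon)}$, according as $\alpha<\gamma$, $\alpha=\gamma$, or
$\alpha>\gamma$. Apply Lemma \ref{l:use}(i) with
\[
 \psi_j(\xi)=\bar n^{-1}\,
 \mathbf 1\{N^{-\alpha-\varepsilon}\le m_j\xi\le N^{-\alpha+\varepsilon}\},
 \qquad\sum_j\E\psi_j^2=\bar n^{-1}\to0 .
\]
It gives $\mathcal N_N(\alpha,\varepsilon)/\bar n\to1$ in probability. Take
logarithms and let $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:max} and Corollary \ref{c:max}]
Since $1/(Km_j)=1+v_j^2/\alpha_N$, for fixed $s$ we have
\[
 \Prob\{Km_j\xi_j-\alpha_N>s\}=e^{-\alpha_N-s}\,e^{-(1+s/\alpha_N)v_j^2}.
\]
This tends to zero uniformly in $j$. Write $v_j=\beta_j/r$ with
$r=\eta/\sqrt{\alpha_N}\gg l_N$. By \eqref{scales} and the definition of
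$\alpha_N$, $Nr\rho(E)e^{-\alpha_N}\to\pi^{-1/2}$. Bound $1+s/\alpha_N$ between
$1-\varepsilon$ and $1+\varepsilon$, apply Lemma \ref{l:sums}(i), and let
$\varepsilon\downarrow0$. For every interval $S\subset\R$, bounded or not, this
gives
\[
 \sum_{j:\,v_j\in S}\Prob\{Km_j\xi_j-\alpha_N>s\}\longrightarrow
 e^{-s}\int_S\frac{e^{-v^2}}{\sqrt\pi}\,dv .
\]
So the intensities converge on rectangles, hence vaguely, and Lemma
\ref{l:use}(ii) proves the theorem. For the corollary, take $S=\R$ and apply
Theorem \ref{t:comp} with $\phi_j(\xi)=\mathbf 1\{Km_j\xi-\alpha_N\le s\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:min} and Corollary \ref{c:min}]
Under $\Prob$, the variable $\mathcal A_Nm_j\xi_j$ is exponential with rate
$r_j=(\beta_j^2+\eta^2)/(N\mu_2(E))$. By \eqref{R2}, and since $t,\eta\to0$, the
measures $\sum_jr_j\delta_{b_j}$ converge weakly to the probability measure
$\nu_{E_*}$. This measure has no atoms, so $\max_jr_j\to0$. Consequently, for
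fixed $s>0$,
\[
 \Prob\{\mathcal A_Nm_j\xi_j\le s\}=sr_j(1+o(1))\quad\text{uniformly in }j .
\]
The intensities thus converge vaguely to $ds\,\nu_{E_*}(db)$, and Lemma
\ref{l:use}(ii) proves the theorem. For the corollary, apply Theorem
\ref{t:comp} with $\phi_j(\xi)=\mathbf 1\{\mathcal A_Nm_j\xi>s\}$, for which
$\sum_j\kappa_j\to s$.
\end{proof}

\section{Discussion and outlook}

The Kac--Rice law differs from a product of exponential laws in three ways: the
normalization of the eigenvector, the factor $e^{Y^2/2}$, and the determinant.
Each of them acts through linear statistics of the weights, and for this reason
none of them affects the limits above.

Theorem \ref{t:comp} also gives joint laws. For example, a test function for the
upper process and one for the lower process depend on disjoint ranges of $p_j$
when $N$ is large. The corresponding numbers $\kappa_j$ therefore add, and the
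two limiting Poisson processes are independent.

Since $D$ is never computed, the method gives no information on the
normalization of the Kac--Rice law, which is the mean density of states. As
written, it gives no rates of convergence either. For the GOE model the
determinant enters through its absolute value rather than its square, and a
substitute for \eqref{D} would be needed.

\appendix
\section{Appendix}

Both lemmas are deterministic consequences of \eqref{R1} and \eqref{R2}. The
first is stated for arbitrary sequences, so it holds uniformly in its
parameters.

\begin{lemma}\label{l:sums}
Let $B_N\in\Omega_N$ and $a=a_N\in I^{\delta}$.
\begin{enumerate}
\item[(i)] Let $F$ be piecewise continuous, with
$|F(u)|\le C(1+|u|)^{-1-\sigma}$ for some $\sigma>0$. If $l_N\ll r\ll1$, then
\[
 \frac1{Nr}\sum_jF\Big(\frac{b_j-a}r\Big)=\rho(a)\int F(u)\,du+o(1).
\]
\item[(ii)] If $q>0$, $\eta\asymp\tau^2$ and $\Psi(b)=((b-a)^2+\eta^2)^{-q}$,
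then
\[
 \frac1N\sum_j\Psi(b_j)\sim\int\Psi(b)\rho(b)\,db .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $a\to a_*$.

(i) Consider the measures $(Nr)^{-1}\sum_j\delta_{(b_j-a)/r}$. By \eqref{R1} and
the continuity of $\rho$, the mass of each fixed bounded interval tends to
$\rho(a_*)$ times its length. This handles $|u|\le T$ for fixed $T$. Again by
\eqref{R1}, every unit interval inside $[-\delta/r,\delta/r]$ has mass $O(1)$,
so $T<|u|\le\delta/r$ contributes $O(T^{-\sigma})$. The total mass is $1/r$, so
$|u|>\delta/r$ contributes $O(r^{\sigma})$. Let $N\to\infty$ and then
$T\to\infty$.

(ii) Since $|(\log\Psi)'|\le q/\eta$, the function $\Psi$ varies by a factor
$1+O(1/\log N)$ on each cell. By \eqref{R1}, the contributions of $I^{2\delta}$
to the two sides agree up to a factor $1+o(1)$. Outside $I^{2\delta}$, $\Psi$
converges uniformly to the bounded continuous function $|b-a_*|^{-2q}$, so the
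remaining contributions differ by $o(1)$ by \eqref{R2}. Finally, $\int\Psi\rho$
is bounded away from zero.
\end{proof}

The next proof uses Biane's parametrization of the self-consistent equation by
the real part of its solution \cite{Biane}.

\begin{lemma}\label{l:sol}
For large $N$, all $B_N\in\Omega_N$ and all $E\in I$, the equations \eqref{sc}
have exactly one solution $(t,\eta)\in\R\times(0,\infty)$. It satisfies
\eqref{scales}.
\end{lemma}

\begin{proof}
For $a\in I^\delta$ put $m_j(a,\eta)=c^{-1}((b_j-a)^2+\eta^2)^{-1}$. The sum
$\sum_jm_j(a,\eta)$ is continuous, and strictly decreasing in $\eta$. By Lemma
\ref{l:sums}(i) it equals $\pi\rho(a)\tau^2/\eta+o(1)$ when $\eta\asymp\tau^2$.
So it takes the value $1$ at a unique point $\eta(a)$, which is continuous in
$a$, and $\eta(a)\sim\pi\rho(a)\tau^2$ uniformly.

Let $t(a)=\sum_j(a-b_j)\,m_j(a,\eta(a))$. By Cauchy--Schwarz,
\[
 t(a)^2\le\sum_j(a-b_j)^2m_j(a,\eta(a))\le N/c=\tau^2 .
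\]
By the intermediate value theorem, $a+t(a)=E$ for some $a\in[E-\tau,E+\tau]$.
Then $(t(a),\eta(a))$ solves \eqref{sc} and satisfies \eqref{scales}.

For uniqueness, \eqref{sc} says that $z=E-t+\ii\eta$ solves
\[
 z+\frac1c\sum_j\frac1{z-b_j}=E .
\]
If the $b_j$ take $n$ distinct values, this is a real polynomial equation of
degree $n+1$. It has a real root between any two consecutive poles, hence at
least $n-1$ real roots. So at most one root lies in the upper half-plane.
\end{proof}

\end{document}
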